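\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{{\bf x}}
\newcommand{\p}{{\bf p}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\DeclareMathOperator{\nega}{neg}

\begin{document}

\title{Real Eigenconfigurations near Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 15A18; Secondary 14P05, 15A69, 52B20}
\keywords{Tensors, eigenvectors, hyperplane arrangements, patchworking}

\begin{abstract}
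Every product of real linear forms is a limit of symmetric tensors whose
complex eigenpoints are distinct and real. This was conjectured by Abo, Seigal
and Sturmfels, who proved it for lines in the plane. We give an explicit
perturbation in all dimensions and find the Morse indices of its eigenpoints.
The perturbation works for a whole compact family of inner products at once,
and this property characterizes products of real linear forms.
\end{abstract}

\maketitle

\section{Introduction}

A real symmetric matrix with distinct eigenvalues has only real eigenpoints.
For symmetric tensors of higher order this usually fails. We show that it can
always be restored near a tensor that factors into linear forms.

Fix $n,d\geq 2$. We identify a symmetric $d$-dimensional tensor of format
$n\times\cdots\times n$ with a form $f$ of degree $d$ in
$\x=(x_1,\ldots,x_n)$. An {\em inner product} is a real symmetric positive
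definite $n\times n$-matrix $Q$. The {\em eigenscheme} of $f$ with respect to
$Q$ is the subscheme of $\PP^{n-1}_\C$ given by
\begin{equation}\label{eq:rank}
{\rm rank}\begin{pmatrix} Q\x & \nabla f(\x)\end{pmatrix}\,\leq\,1 .
\end{equation}
Its points are the {\em eigenpoints}. The usual definition is obtained when $Q$
is the identity matrix. By \cite{CS,FS}, the number of eigenpoints of a generic
form is
$$ N(n,d)\,=\,\sum_{m=0}^{n-1}(d-1)^m .$$
We call a real form {\em fully real} for $Q$ if its eigenscheme consists of
$N(n,d)$ reduced points, all of them real.

Abo, Seigal and Sturmfels \cite[Theorem 6.1]{ASS} proved that a generic
arrangement of $d$ lines in $\PP^2_\R$ is fully real. Its eigenpoints are the
vertices, together with one point in each region. For $n\geq 4$, an arrangement
has infinitely many eigenpoints, since every singular point is one. Conjecture
6.5 in \cite{ASS} asserts that every neighborhood of every product of $d$
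nonzero real linear forms contains a fully real form. It is verified there for
$n\leq 3$, and for the monomial $x_1x_2x_3x_4$ when $n=4$.

Kozhasov \cite{Koz} showed that fully real forms exist for all $n$ and $d$.
This existence statement is sometimes quoted as the conjecture, but it is only
a consequence of it. His forms are perturbations of forms with rotational
symmetry about an axis, and the neighborhood of a given arrangement is not
treated. In this paper we prove the conjecture in full, in a stronger version
that admits a converse.

\begin{example}\label{ex:tetra}
Let $n=d=4$ and $\phi=x_1x_2x_3x_4$. Our perturbation uses an auxiliary plane
$\{M_1=0\}$. Each of the six edge lines of the coordinate tetrahedron is cut into
three segments by its two vertices and that plane. The perturbed form has one
eigenpoint in each of the $8$ regions, one near each of the $18$ segments, one
near each of the $6$ points where $M_1$ vanishes on an edge line, and two near
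each of the $4$ vertices. This accounts for all $N(4,4)=40$ eigenpoints.
\end{example}

Section 2 states the results. In Section 3 we use alcoves to build polynomials
with many real critical points. These serve as local models in Section 4, where
we locate eigenpoints near the flats of the arrangement. Section 5 shows that
all eigenpoints have then been found. The converse is proved in Section 6.
Finally, in Section 7 we show that the eigendiscriminant stays irreducible on
symmetric tensors, and we deduce that the numbers of real eigenpoints near an
arrangement have no gaps.

\section{The theorem and first examples}

Our main result is the following.

\begin{theorem}\label{thm:main}
For a nonzero real form $\phi$ of degree $d$ in $n$ variables, the following
conditions are equivalent:
\begin{enumerate}
\item $\phi$ is a product of real linear forms;
\item for every compact set $\mathcal K$ of inner products, every neighborhood
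of $\phi$ contains a real form $f$ that is fully real for all $Q\in\mathcal K$.
\end{enumerate}
If they hold, then $f$ can be chosen so that the complex hypersurface $\{f=0\}$
is smooth.
\end{theorem}

The implication (1)$\,\Rightarrow\,$(2) for $\mathcal K=\{{\rm Id}_n\}$ is
\cite[Conjecture 6.5]{ASS}. The linear factors may be dependent or repeated.

We now write down the perturbation. Let $\mathcal E$ be the set of vectors
$\alpha\in\{0,1\}^d\times\Z_{\geq0}^n$ with coordinate sum $d$, and let
$\alpha^0=(1,\ldots,1,0,\ldots,0)\in\mathcal E$. For $t>0$ we set
\begin{equation}\label{eq:F}
\omega(\alpha)=\!\!\sum_{1\leq a\leq b\leq d+n}\!\!(\alpha_a+\cdots+\alpha_b)^2,
\qquad
F(y_1,\ldots,y_{d+n})=\sum_{\alpha\in\mathcal E}
\pm\, t^{\,\omega(\alpha)-\omega(\alpha^0)}\,{\bf y}^\alpha .
\end{equation}
The sign of $y_1\cdots y_d$ is $+$, and the other signs are arbitrary. Let
$L_1,\ldots,L_d$ and $M_1,\ldots,M_n$ be real linear forms in {\em general
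position}, meaning that any $n$ of these $d+n$ forms are linearly independent.
Define
\begin{equation}\label{eq:phieps}
\phi_\epsilon\,=\,F(L_1,\ldots,L_d,\,\epsilon M_1,\,\epsilon^2M_2,\ldots,\epsilon^nM_n).
\end{equation}
This is a form of degree $d$, and $\phi_0=L_1\cdots L_d$.

Real eigenpoints of $f$ are antipodal pairs of critical points of $f$ on the
ellipsoid $\x^TQ\x=1$. If $f(\x)\neq0$, then the {\em index} of the eigenpoint
$\x$ is the number of positive eigenvalues of the Hessian of $\log|f|$ on that
ellipsoid. A {\em Smirnov word} of length $m$ will mean a sequence
$(w_0,w_1,\ldots,w_m)$ in $\{0,\ldots,d-1\}$ with $w_0=0$ and $w_a\neq w_{a+1}$
for all $a$. There are $(d-1)^m$ of these. A position $a$ is an {\em ascent} if
$w_a<w_{a+1}$ and a {\em descent} if $w_a>w_{a+1}$.

\begin{theorem}\label{thm:explicit}
Fix $t>0$ sufficiently small in terms of $n$ and $d$. Let the forms $L_i,M_j$ be
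in general position, and let $\mathcal K$ be a compact set of inner products.
For all sufficiently small $\epsilon>0$, the hypersurface $\{\phi_\epsilon=0\}$
is smooth, and $\phi_\epsilon$ is fully real for every $Q\in\mathcal K$. The
number of its eigenpoints of index $j$ equals the number of Smirnov words of
length at most $n-1$ with exactly $j$ descents.
\end{theorem}

Every product of $d$ real linear forms is a limit of products whose factors are
in general position. Hence Theorem~\ref{thm:explicit} implies
(1)$\,\Rightarrow\,$(2) and the last assertion in Theorem~\ref{thm:main}. Its
proof occupies Sections 3 to 5.

\begin{example}
There are $\sum_{m<n}\binom{d-1}{m}$ words without descents, one for each region
of the arrangement. For $n=3$, the other $\binom d2$ words have one descent.
They match the vertices in \cite[Theorem 6.1]{ASS}. In Example~\ref{ex:tetra},
the numbers of eigenpoints of index $0,1,2$ are $8,28,4$.
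\end{example}

\begin{remark}
Here is why several scales appear in (\ref{eq:phieps}). Where $k$ hyperplanes
meet, a generic first-order perturbation is modeled on
$u_1\cdots u_k-\sum_i c_iu_i$ with all $c_i\neq0$. At a critical point of this
polynomial we have $c_iu_i=u_1\cdots u_k$ for all $i$, and hence
$(u_1\cdots u_k)^{k-1}=c_1\cdots c_k$. At most two of the $k-1$ solutions are
real. Other local models are therefore needed once $k\geq4$.
\end{remark}

\section{Alcoves and critical points}

For $\beta\in\R^m$ and a nonempty interval $I\subseteq[m]=\{1,\ldots,m\}$, write
$\beta_I=\sum_{a\in I}\beta_a$. The hyperplanes $\beta_I=e$ with $e\in\Z$ are
called {\em walls}. They divide $\R^m$ into closed cells, called {\em alcoves};
see \cite{LP}. In the coordinates $\xi_a=\beta_1+\cdots+\beta_a$, the alcoves
are the integer translates of the simplices
$0\leq\xi_{\pi(1)}\leq\cdots\leq\xi_{\pi(m)}\leq1$, where $\pi$ is a permutation.
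In particular, they are unimodular simplices. For integers $k\geq1$ and
$i,j\geq0$, they triangulate the polytope
$$ P(k;i,j)\,=\,\bigl\{\beta\in[0,1]^i\times\R_{\geq0}^j\,:\,
\beta_1+\cdots+\beta_m\leq k\bigr\},\qquad m=i+j. $$
For $m=0$ this is a point, which counts as one alcove.

Let $\sigma$ be an alcove in $P(k;i,j)$, and let $\lambda_0,\ldots,\lambda_m$ be
its barycentric coordinates, viewed as affine functions on $\R^m$. Let
$\nega(\sigma)$ be the number of negative values among
$\lambda_0(0),\ldots,\lambda_m(0)$. We call $\sigma$ {\em good} if none of these
values is zero. A wall $\beta_I=0$ meets the nonnegative orthant in dimension
$m-|I|$, so it can contain a facet of $\sigma$ only if $|I|=1$. Therefore
\begin{equation}\label{eq:key}
\lambda_a(0)=0\quad\Longleftrightarrow\quad
\lambda_a\ \hbox{is a positive multiple of a coordinate }\beta_b .
\end{equation}

The next lemma is an instance of Viro's patchworking \cite{Vir}. The use of that
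method for critical points and their indices is due to Shustin \cite{Shu} and
Itenberg--Shustin \cite{IS}. We include a proof of the case we need.

\begin{lemma}\label{lem:patch}
Let $P=P(k;i,j)$, and let $\eta(\beta)$ be an affine function plus
$\sum_I\kappa_I\beta_I^2$, where $\kappa_I>0$ for every interval $I$. For any
signs and all small $t>0$, the polynomial
$$ G(\uu)\,=\,\sum_{\beta\in P\cap\Z^m}\pm\, t^{\eta(\beta)}\,\uu^\beta $$
has distinct nondegenerate real critical points $\uu_\sigma$, one for each good
alcove $\sigma$ in $P$. We have $G(\uu_\sigma)\neq0$, and the Hessian of
$\log|G|$ at $\uu_\sigma$ has exactly $\nega(\sigma)$ negative eigenvalues.
\end{lemma}

\begin{proof}
Let $\sigma$ be a good alcove with vertices $\beta^0,\ldots,\beta^m$. It is
defined by inequalities $e_I\leq\beta_I\leq e_I+1$ with $e_I\in\Z$. We can write
$$ \eta(\beta)\,=\,\gamma\cdot\beta+\delta+
\sum_I\kappa_I(\beta_I-e_I)(\beta_I-e_I-1) $$
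for some $\gamma\in\R^m$ and $\delta\in\R$. The last sum vanishes at the vertices
of $\sigma$, and it is positive at all other lattice points. Substitute
$u_b=t^{-\gamma_b}\zeta_b$. As $t\to0$, the polynomial $t^{-\delta}G$ converges
to $G_\sigma(\zeta)=\sum_{a=0}^m c_a\zeta^{\beta^a}$, where $c_a=\pm1$.

Set $\mu_a=c_a\zeta^{\beta^a}/G_\sigma(\zeta)$. Since $\sigma$ is unimodular,
$\zeta\mapsto\mu$ is a bijection from $(\R^*)^m\backslash\{G_\sigma=0\}$ onto
$\{\mu\in(\R^*)^{m+1}:\sum\mu_a=1\}$. Since $\sigma$ is good, there is a real
point $\zeta$ with $\mu_a=\lambda_a(0)$ for all $a$. In the coordinates
$\log|\zeta_b|$, the gradient of $\log|G_\sigma|$ at this point is
$\sum\mu_a\beta^a=0$, and the Hessian is the quadratic form
$v\mapsto\sum\mu_a(\beta^a\cdot v)^2$.

Equip $\R^{m+1}$ with the nondegenerate form $\sum\mu_az_a^2$. The all-ones
vector has square length $1$, and $v\mapsto(\beta^a\cdot v)_a$ identifies $\R^m$
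with its orthogonal complement. Hence the Hessian is nondegenerate, with
$\nega(\sigma)$ negative eigenvalues. By the Implicit Function Theorem, the
critical point persists for small $t$.

The vertices of $\sigma$ are the minimizers of $\eta(\beta)-\gamma\cdot\beta$ on
$P\cap\Z^m$. So different alcoves have different vectors $\gamma$, and their
critical points are distinct for small $t$.
\end{proof}

We enumerate the good alcoves of $P$ by the polynomial
$$ g(P)\,=\,\sum_{\sigma\ {\rm good}}q^{\nega(\sigma)} .$$
Let $A=(1-q)/(1-z)$, expanded as a power series in $z$. The symbol $[z^e]$
extracts the coefficient of $z^e$.

\begin{lemma}\label{lem:g}
In the ring of power series in $q$, we have
\begin{equation}\label{eq:g}
g\bigl(P(k;i,j)\bigr)\,=\,\sum_{\nu\geq0}q^\nu\,[z^{k\nu}]\;
A\,\bigl(A(1-z^{\nu+1})-1\bigr)^i\,(A-1)^j .
\end{equation}
\end{lemma}

\begin{proof}
Put $P=P(k;i,j)$, and let $h(P)$ be the sum of $q^{\nega(\sigma)}$ over all
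alcoves in $P$. We compute $h(P)$ by a half-open decomposition, as in \cite{KV}.
Take an interior point $p$ of $P$ that is close to $0$ and lies on no wall. By
(\ref{eq:key}), we have $\lambda_a(p)<0$ if and only if $\lambda_a(0)<0$. Remove
from each alcove $\sigma$ the $\nega(\sigma)$ facets $\{\lambda_a=0\}$ with
$\lambda_a(p)<0$. A point $\beta$ lies in what remains if and only if
$\beta+\theta(p-\beta)$ is interior to $\sigma$ for small $\theta>0$. Thus these
half-open simplices partition $P$. By unimodularity, their Ehrhart series are
$q^{\nega(\sigma)}/(1-q)^{m+1}$. The number of lattice points in $\nu P$ is
$[z^{k\nu}]\,(1-z^{\nu+1})^i/(1-z)^{m+1}$. Hence
\begin{equation}\label{eq:h}
h(P)\,=\,\sum_{\nu\geq0}q^\nu\,[z^{k\nu}]\;A\,\bigl(A(1-z^{\nu+1})\bigr)^iA^j .
\end{equation}

For $T\subseteq[m]$, let $P_T$ be the face of $P$ where $\beta_b=0$ for all
$b\in T$. It is again a polytope $P(k;i',j')$, and its walls are cut out by
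those of $\R^m$. Each alcove $\tau$ of $P_{\{b\}}$ is a facet of a unique alcove
$\sigma$ of $P$. The barycentric coordinates of $0$ for $\sigma$ are those for
$\tau$ and one more zero, so $\nega(\sigma)=\nega(\tau)$. For $c\neq b$, it
follows from (\ref{eq:key}) that $\sigma$ has a facet in $\{\beta_c=0\}$ if and
only if $\tau$ does. By induction on $|T|$, the polynomial $h(P_T)$ enumerates
the alcoves of $P$ that have a facet in $\{\beta_b=0\}$ for each $b\in T$.

By (\ref{eq:key}) again, an alcove is good precisely when it has no facet in a
coordinate hyperplane. Inclusion-exclusion gives
$g(P)=\sum_T(-1)^{|T|}h(P_T)$. Now (\ref{eq:g}) follows from (\ref{eq:h}) and the
binomial theorem.
\end{proof}

For dilated simplices there is a direct description. It is a variant of
Athanasiadis' formula \cite{Ath} for the local $h$-polynomial of the edgewise
subdivision.

\begin{lemma}\label{lem:words}
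The polynomial $g(P(d;0,m))$ enumerates the Smirnov words of length $m$ by their
number of ascents.
\end{lemma}

\begin{proof}
The polytope is $0\leq\xi_1\leq\cdots\leq\xi_m\leq d$. A point in the interior of
an alcove is the same as a set of $m$ numbers in $(0,d)$ with distinct nonzero
fractional parts $\theta_1<\cdots<\theta_m$. Let $w_a$ be the integer part of the
number with fractional part $\theta_a$. This gives a bijection between alcoves
and sequences $(w_1,\ldots,w_m)\in\{0,\ldots,d-1\}^m$. On the alcove we have
$\theta_a=\xi_{\pi(a)}-w_a$ for a fixed permutation $\pi$, and the barycentric
coordinates are $\theta_1,\theta_2-\theta_1,\ldots,1-\theta_m$. With $w_0=0$,
their values at the origin are $w_0-w_1,\ldots,w_{m-1}-w_m$ and $1+w_m$.
\end{proof}

\section{Eigenpoints near the flats}

For a real form $f$ of degree $d$ and an inner product $Q$, we consider
$$ \Phi_f(\x)\,=\,\log|f(\x)|-\tfrac d2\,\x^TQ\x
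\qquad\hbox{on}\quad\R^n\backslash\{f=0\}. $$
If $\x=\rho\p$ with $\rho>0$ and $\p^TQ\p=1$, then
$\Phi_f=\log|f(\p)|+d(\log\rho-\rho^2/2)$. The only critical point of the second
summand is a nondegenerate maximum at $\rho=1$. So the critical points of
$\Phi_f$ are the unit eigenvectors with $f\neq0$, and the index of such an
eigenvector is the number of positive eigenvalues of the Hessian of $\Phi_f$.

\begin{lemma}\label{lem:bezout}
If $\Phi_f$ has $2N(n,d)$ distinct nondegenerate critical points, then these
represent all complex eigenpoints, $f$ is fully real for $Q$, and $\{f=0\}$ is
smooth.
\end{lemma}

\begin{proof}
The given points are nondegenerate critical points of $f$ on the complex quadric
$\x^TQ\x=1$. They give at least $N(n,d)$ isolated reduced points of the
eigenscheme. For $d=2$, the matrix eigenvalue problem thus has $n$ distinct
eigenvalues, and there are no other eigenpoints.

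For $d\geq3$, consider the $n$ equations $\nabla f(\x)=x_0^{d-2}Q\x$ in
$\PP^n_\C$. Every complex eigenpoint lifts to a solution. Each of our
eigenpoints has nonzero eigenvalue $d\cdot f(\x)$, so it lifts to $d-2$ isolated
solutions. The point $(1:0:\cdots:0)$ is another isolated solution, because the
Jacobian there is $-Q$. By B\'ezout's inequality \cite[Example 12.3.1]{Ful}, the
solution set has at most $(d-1)^n=1+(d-2)N(n,d)$ irreducible components of all
dimensions. Hence we have exactly $N(n,d)$ eigenpoints, and no others exist.

In both cases, no eigenpoint lies on $\{f=0\}$. This hypersurface is therefore
smooth.
\end{proof}

From now on we work in the setting of Theorem~\ref{thm:explicit}. Let
$S\subseteq[d]$ have cardinality $k\geq1$, and let $r\geq0$ satisfy
$m:=k+r\leq n-1$. To the pair $(S,r)$ we attach a linear space of dimension
$n-m$ and a form of degree $d$ on it:
$$ X_{S,r}=\{L_i=0\hbox{ for }i\in S,\ \ M_1=\cdots=M_r=0\},\qquad
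\psi_{S,r}=M_{r+1}^k\prod_{i\notin S}L_i . $$
The {\em chambers} of $(S,r)$ are the connected components of
$X_{S,r}\backslash\{\psi_{S,r}=0\}$. The function $\Phi_{\psi_{S,r}}$ has
negative definite Hessian on each chamber, and it tends to $-\infty$ at the
boundary and at infinity. So it has exactly one critical point in each chamber,
a nondegenerate maximum. This is the concavity argument of
\cite[Theorem 6.1]{ASS}. It applies equally to $\phi_0=L_1\cdots L_d$ on $\R^n$.

The local model transverse to $X_{S,r}$ is obtained from $F$. Take the terms of
$F$ that are divisible by $\prod_{i\in[d]\backslash S}y_i$, and divide them by
this monomial. Then set $y_{d+r+1}=1$ and $y_{d+j}=0$ for $j>r+1$. The result is
a polynomial $F_{S,r}(\uu)$ in the $m$ variables $u_a=y_a$, where
$a\in S\cup\{d+1,\ldots,d+r\}$.

\begin{lemma}\label{lem:face}
The polynomial $F_{S,r}$ has the form of $G$ in Lemma~\ref{lem:patch}, with
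$P=P(k;k,r)$.
\end{lemma}

\begin{proof}
For each term that contributes, let $\beta$ be the vector of exponents
$\alpha_a$ with $a\in S\cup\{d+1,\ldots,d+r\}$, in the natural order. The other
exponents are constant, except for $\alpha_{d+r+1}=k-\beta_{[m]}$. Thus $\beta$
runs through the lattice points of $P(k;k,r)$.

Consider a sum $\alpha_a+\cdots+\alpha_b$. If $b\leq d+r$, then it is a constant
or a constant plus some $\beta_I$, and every interval $I$ occurs in this way. If
$a\leq d+r+1\leq b$, then it equals $d-(\alpha_1+\cdots+\alpha_{a-1})$, which is
a constant or a constant minus some $\beta_I$. If $a>d+r+1$, then it is zero.
Hence $\omega$ is an affine function of $\beta$ plus $\sum\kappa_I\beta_I^2$ with
all $\kappa_I\geq1$.
\end{proof}

We fix $t$ so small that Lemma~\ref{lem:patch} applies to all $F_{S,r}$, for all
choices of signs. This involves finitely many conditions, which depend only on
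$n$ and $d$.

\begin{proposition}\label{prop:points}
For all small $\epsilon>0$ and all $Q\in\mathcal K$, the function
$\Phi_{\phi_\epsilon}$ has the following pairwise distinct nondegenerate
critical points:
\begin{itemize}
\item[(a)] one of index $0$ for each component of $\R^n\backslash\{\phi_0=0\}$;
\item[(b)] one of index $k+r-\nega(\sigma)$ for each choice of a pair $(S,r)$, a
chamber of $(S,r)$, and a good alcove $\sigma$ in $P(k;k,r)$.
\end{itemize}
\end{proposition}

\begin{proof}
First fix $Q$. The points in (a) are perturbations of the nondegenerate maxima
of $\Phi_{\phi_0}$.

For (b), choose vectors ${\bf e}_i$ $(i\in S)$ and
${\bf e}_{d+1},\ldots,{\bf e}_{d+r}$ in $\R^n$ that are dual to the independent
forms $L_i$ $(i\in S)$ and $M_1,\ldots,M_r$. For $\uu\in\R^m$ and
$\vv\in X_{S,r}$ with $\mu:=M_{r+1}(\vv)\neq0$, put
\begin{equation}\label{eq:chart}
\x\,=\,\vv+\mu\Bigl(\,\sum_{i\in S}\epsilon^{r+1}u_i\,{\bf e}_i
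+\sum_{j=1}^r\epsilon^{r+1-j}u_{d+j}\,{\bf e}_{d+j}\Bigr).
\end{equation}
For $\epsilon>0$, the map $(\uu,\vv)\mapsto\x$ is a diffeomorphism onto an open
subset of $\R^n$. We write $O(\epsilon)$ for a polynomial in
$(\epsilon,\uu,\vv)$ that is divisible by $\epsilon$. Then
$\x=\vv+O(\epsilon)$, and the arguments of $F$ in (\ref{eq:phieps}) become
\begin{align*}
L_i(\x)&=L_i(\vv)+O(\epsilon) &&\hbox{for } i\notin S,\\
L_i(\x)&=\epsilon^{r+1}\mu\, u_i &&\hbox{for } i\in S,\\
\epsilon^jM_j(\x)&=\epsilon^{r+1}\mu\, u_{d+j} &&\hbox{for } j\leq r,\\
\epsilon^jM_j(\x)&=\epsilon^{r+1}(\mu+O(\epsilon)) &&\hbox{for } j=r+1,\\
\epsilon^jM_j(\x)&=\epsilon^{r+1}\,O(\epsilon) &&\hbox{for } j>r+1.
\end{align*}
Recall that $F$ has degree at most one in each of $y_1,\ldots,y_d$. So each
monomial of $F$ has at least $k$ factors from the last four rows. It has exactly
$k$ such factors if and only if it is divisible by
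$\prod_{i\in[d]\backslash S}y_i$. Consequently,
$$ \epsilon^{-k(r+1)}\,\phi_\epsilon(\x)\,=\,
F_{S,r}(\uu)\cdot\psi_{S,r}(\vv)+O(\epsilon). $$
Where the product on the right is nonzero, the function
$\Phi_{\phi_\epsilon}(\x)-k(r+1)\log\epsilon$ therefore extends analytically to
$\epsilon=0$, with value
\begin{equation}\label{eq:split}
\log|F_{S,r}(\uu)|\,+\,\Phi_{\psi_{S,r}}(\vv).
\end{equation}

The variables in (\ref{eq:split}) are separated. Let $\uu_\sigma$ be as in
Lemma~\ref{lem:patch}, and let $\vv^*$ be the maximum in the given chamber. Then
$(\uu_\sigma,\vv^*)$ is a nondegenerate critical point of (\ref{eq:split}), with
$m-\nega(\sigma)$ positive Hessian eigenvalues. By the Implicit Function Theorem,
it persists for small $\epsilon$, with the same signature.

Points that belong to the same pair $(S,r)$ are distinct because
(\ref{eq:chart}) is injective. As $\epsilon\to0$, the critical point $\x$ tends
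to $\vv^*$. This limit determines the pair: $S=\{i:L_i(\vv^*)=0\}$, and $r+1$ is
the least $j$ with $M_j(\vv^*)\neq0$. No $L_i$ vanishes at the limit of a point
in (a). Hence all our points are distinct.

Finally, include $Q$ among the parameters in the Implicit Function Theorem. Then
one bound on $\epsilon$ serves for a whole neighborhood of $Q$, and finitely many
such neighborhoods cover $\mathcal K$.
\end{proof}

\section{The count}

It remains to show that Proposition~\ref{prop:points} produces enough points.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $2H(q)$ be the sum of $q^{\,n-1-{\rm index}}$ over the critical points in
Proposition~\ref{prop:points}. We claim that
\begin{equation}\label{eq:claim}
H(q)\,=\,\sum_{m=0}^{n-1}q^{\,n-1-m}\,g\bigl(P(d;0,m)\bigr).
\end{equation}
By Lemma~\ref{lem:words}, a Smirnov word with $j$ descents contributes
$q^{n-1-j}$ to the right hand side. In particular, (\ref{eq:claim}) gives
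$H(1)=N(n,d)$. The theorem then follows from Lemma~\ref{lem:bezout}.

By Schl\"afli's formula (see \cite[Corollary 6.4]{ASS}), $e+1$ linear
hyperplanes in general position divide $\R^{p+1}$ into
$$ 2\sum_{i=0}^p\binom ei\,=\,2\,[s^p]\,\frac{(1+s)^e}{1-s} $$
chambers. For the pair $(S,r)$ we have $e=d-k$ and $p=n-1-k-r$. The point given
by a chamber and a good alcove $\sigma$ has weight $q^{\,p+\nega(\sigma)}$. For
the points in (a) we have $e=d-1$ and $p=n-1$, and the weight is $q^p$. We set
$$ V_0=\frac1{1+sq}\qquad\hbox{and}\qquad
V_k=\sum_{r\geq0}g\bigl(P(k;k,r)\bigr)\,s^{k+r}\quad\hbox{for } k\geq1. $$
Adding up all contributions, we obtain
\begin{equation}\label{eq:H}
H(q)\,=\,[s^{n-1}]\,\frac{W}{1-sq},\qquad\hbox{where}\quad
W=\sum_{k=0}^d\binom dk V_k\,(1+sq)^{d-k}.
\end{equation}

We compute $W$ as a power series in $s$ and $q$. Let $B=s(A-1)$. By
Lemma~\ref{lem:g},
$$ V_k\,=\,\sum_{\nu\geq0}q^\nu\,[z^{k\nu}]\,\frac{A\,(B-sAz^{\nu+1})^k}{1-B}. $$
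This also holds for $k=0$, since $A=1-q$ and $B=-sq$ at $z=0$. Replace the
operator $[z^{k\nu}]$ by $[z^{d\nu}]\,z^{(d-k)\nu}$ and sum over $k$. The result
is
$$ W\,=\,\sum_{\nu\geq0}q^\nu\,[z^{d\nu}]\,
\frac{A\,\bigl(B+z^\nu(1+sq-sAz)\bigr)^d}{1-B}. $$
From $Az=A-1+q$ we get $1+sq-sAz=1-B$. So the base of the $d^{\rm th}$ power is
$1-(1-z^\nu)(1-B)$, and the fraction equals
$$ \frac A{1-B}\,+\,\sum_{j=1}^d(-1)^j\binom dj(1-z^\nu)^j\,A\,(1-B)^{j-1}. $$
Here $A(1-B)^{j-1}$ is a $\Z[s,q]$-linear combination of
$(1-z)^{-1},\ldots,(1-z)^{-j}$. Thus the $j^{\rm th}$ summand is zero for
$\nu=0$, and for $\nu\geq1$ it is a polynomial in $z$ of degree less than
$j\nu\leq d\nu$. It contributes nothing to the coefficient of $z^{d\nu}$. Using
Lemma~\ref{lem:g} once more, we conclude that
$$ W\,=\,\sum_{\nu\geq0}q^\nu\,[z^{d\nu}]\,\frac A{1-B}
\,=\,\sum_{m\geq0}g\bigl(P(d;0,m)\bigr)\,s^m . $$
Substituting this into (\ref{eq:H}) proves (\ref{eq:claim}).
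\end{proof}

\begin{example}[$n=5$, $d=4$]
There are no good alcoves for $k=1$. The polytope $P(2;2,r)$ has one good alcove
for every $r$, while $P(3;3,0)$, $P(3;3,1)$ and $P(4;4,0)$ have $2$, $10$ and
$9$. Sorted by $k=0,2,3,4$, the eigenpoints add up to
$$ 8\,+\,6\,(4+3+1)\,+\,4\,(2\cdot2+10)\,+\,9\,=\,121\,=\,N(5,4). $$
\end{example}

\section{Forms that do not factor}

We now turn to the converse. The dot denotes the standard bilinear form on
$\C^n$.

\begin{proof}[Proof of {\rm (2)$\,\Rightarrow\,$(1)} in Theorem~\ref{thm:main}]
Suppose that (1) fails. Then $\phi=g^eh$, where $e\geq 1$, and $g$ is an
irreducible complex form that does not divide $h$ and is not proportional to a
real linear form. We claim that there is $\p\in\C^n$ with
\begin{equation}\label{eq:p}
g(\p)=0,\qquad h(\p)\neq0,\qquad\nabla g(\p)\cdot\overline\p\neq0 .
\end{equation}
If not, take a holomorphic chart $\p(\tau)$ on the smooth part of
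$\{g=0,\,h\neq0\}$. The function
$\nabla g(\p(\tau))\cdot\overline{\p(\tau')}$ is holomorphic in $\tau$ and
antiholomorphic in $\tau'$. It vanishes for $\tau=\tau'$, so it vanishes
identically. Fixing $\tau$, we see that $\{g=0\}$ is the hyperplane with normal
vector $\overline{\nabla g(\p(\tau))}$. Thus $g$ is linear and proportional to
its conjugate, a contradiction.

Consider the vector ${\bf a}(\x)=\nabla\phi/g^{e-1}=eh\nabla g+g\nabla h$. At
$\x=\p$ we have ${\bf a}\cdot\x=0$ and ${\bf a}\cdot\overline\x\neq0$. So we can
fix $\x$ near $\p$, with $g(\x)\neq0$, such that
\begin{equation}\label{eq:ineq}
|\nabla f(\x)\cdot\x|\,<\,|\nabla f(\x)\cdot\overline\x|
\end{equation}
holds for $f=\phi$. It then holds for all $f$ in a compact neighborhood
$\mathcal U$ of $\phi$. The inequality is strict, so $\overline\x$ is not
proportional to $\x$, and the point $\x\in\PP^{n-1}_\C$ is not real.

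For $f\in\mathcal U$, put ${\bf y}=\nabla f(\x)/(\nabla f(\x)\cdot\overline\x)$.
Form the real $n\times2$-matrices $X=({\rm Re}\,\x,{\rm Im}\,\x)$ and
$Y=({\rm Re}\,{\bf y},{\rm Im}\,{\bf y})$. The equation
${\bf y}\cdot\overline\x=1$ says that $X^TY$ is symmetric of trace $1$. Moreover,
$4\det(X^TY)=1-|{\bf y}\cdot\x|^2$ is positive by (\ref{eq:ineq}). Hence $X^TY$ is
positive definite. Let $\Pi$ be the orthogonal projection onto the kernel of
$X^T$. Then
$$ Q_f\,=\,Y(X^TY)^{-1}Y^T+\Pi $$
is positive definite, it depends continuously on $f$, and $Q_f\x={\bf y}$. The
set $\mathcal K=\{Q_f:f\in\mathcal U\}$ is compact, and each $f\in\mathcal U$ has
the non-real eigenpoint $\x$ with respect to $Q_f$. So (2) fails.
\end{proof}

Except for powers of quadrics, a single inner product detects that $\phi$ does
not factor. In particular, this is always so when $d$ is odd.

\begin{proposition}\label{prop:single}
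Suppose that $\phi\neq0$ is neither a product of real linear forms nor a scalar
multiple of a power of a quadratic form. Then there is an inner product $Q$ for
which every form near $\phi$ has a non-real eigenpoint.
\end{proposition}

\begin{proof}
The point $\p$ in (\ref{eq:p}) is not real, and the real line through $\p$ and
$\overline\p$ is transversal at $\p$ to the reduced hypersurface $\{\phi=0\}$.
After a small real motion, the line is transversal everywhere and still has a
non-real intersection point. Choose real coordinates in which this line is
$x_3=\cdots=x_n=0$. Then $b(\zeta)=\phi(\zeta,1,0,\ldots,0)$ has a non-real root
$\zeta_0$ of multiplicity $e$. If $2e=d$, then $\zeta_0$ and
$\overline{\zeta_0}$ are the only intersection points, and $\phi$ is a multiple
of the $e^{\rm th}$ power of a quadric. Hence $2e\neq d$.

For small real $\delta\neq0$, let $Q_2$ be the matrix of the binary form
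$|x_1-(\zeta_0+\delta)x_2|^2$. The equation for the $Q_2$-eigenpoints of the
restriction of $\phi$ to our line reads
$$ \frac{b'(\zeta)}{b(\zeta)}\,=\,\frac d2\Bigl(\frac1{\zeta-\zeta_0-\delta}
+\frac1{\zeta-\overline{\zeta_0}-\delta}\Bigr). $$
Put $\zeta=\zeta_0+\delta\tau$, multiply by $\delta$, and let $\delta\to0$. The
limit $2e/\tau=d/(\tau-1)$ has the simple root $\tau=2e/(2e-d)$. So we can fix
$\delta$ such that the binary form has a simple non-real eigenpoint at which
$b\neq0$.

Now consider the system
${\rm diag}(Q_2^{-1},\theta\,{\rm Id}_{n-2})\,\nabla f(\x)=\lambda\x$, with
$x_2=1$, in the unknowns $(\x,\lambda)$. For $\theta=0$ and $f=\phi$, our
eigenpoint gives a solution with $x_3=\cdots=x_n=0$ and $\lambda\neq0$. The
Jacobian is block triangular. Its diagonal blocks are the Jacobian of the binary
problem and $-\lambda\,{\rm Id}_{n-2}$, so it is invertible. The non-real
solution persists for small $\theta>0$ and all $f$ near $\phi$. We take
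$Q={\rm diag}(Q_2,\theta^{-1}{\rm Id}_{n-2})$.
\end{proof}

The exception is necessary for $d=2$, by the spectral theorem. We do not know
whether it can be dropped for even $d\geq4$.

\section{Crossing the eigendiscriminant}

Let $\ell\geq1$ and $\rho=x_1^{\ell+1}+\cdots+x_n^{\ell+1}$. An arbitrary tensor
defines a vector $\psi$ of $n$ forms of degree $d-1$, and its {\em
$\ell^{\,\rm th}$ eigenscheme} is the locus where $\psi$ is proportional to
$\nabla\rho$. For $\ell=1$ and $\psi=\nabla f$, this is (\ref{eq:rank}) with
$Q={\rm Id}_n$. By \cite[Theorem 4.1]{ASS} (see also \cite{Abo}), the tensors for
which this scheme fails to be finite and reduced are the zeros of an irreducible
polynomial $\Delta_{n,d,\ell}$, the {\em eigendiscriminant}. For $\ell=1$ its
degree is $n(n-1)(d-1)^{n-1}$. The case $n=d=3$, $\ell=1$ of the next result was
noted in \cite[Example 4.5]{ASS}.

\begin{theorem}\label{thm:disc}
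Let $d\geq3$ and $\ell\neq d-1$. The restriction of $\Delta_{n,d,\ell}$ to
symmetric tensors is irreducible. A generic symmetric tensor on which it vanishes
has one double eigenpoint, and all its other eigenpoints are simple.
\end{theorem}

\begin{proof}
The pairs $(\x,f)$, where $\x$ is an $\ell^{\rm th}$ eigenpoint of the complex
form $f$, form a vector bundle over $\PP^{n-1}_\C$. Write
$\nabla f(\x)=\lambda\nabla\rho(\x)$. The Jacobian of the eigenscheme at $\x$ is
the pairing between $\C^n/\C\x$ and $\nabla\rho(\x)^\perp$ given by
$J={\rm Hess}\,f(\x)-\lambda\,{\rm Hess}\,\rho(\x)$. Let $R$ be the locus of
pairs where its determinant vanishes. The image $D$ of $R$ in the space of forms
is the zero set of the restricted eigendiscriminant.

For fixed $\x$ and $\lambda$, the matrix $J$ can be any symmetric matrix with
$J\x=(d-1-\ell)\lambda\nabla\rho(\x)$. As $\ell\neq d-1$, we can choose $J$
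invertible, and then the pairing is nondegenerate. So $R$ is a divisor that
contains no fiber, and each of its components dominates $\PP^{n-1}_\C$. If
$\rho(\x)\neq0$, then the Jacobian is an arbitrary symmetric form on
$\nabla\rho(\x)^\perp$. The symmetric determinant is irreducible, so the generic
fiber of $R$ is irreducible. Hence $R$ and $D$ are irreducible.

Since $d\geq3$, our forms realize all $3$-jets of functions on $\{\rho=1\}$. At a
generic point of $R$, the eigenscheme therefore has length two at $\x$, and the
Jacobian has a one-dimensional kernel $\C\vv\subset\nabla\rho(\x)^\perp$. By the
Implicit Function Theorem and Weierstrass preparation, the eigenscheme of any
nearby tensor $\psi$ is given near $\x$ by one equation $z^2=\delta(\psi)$ in one
variable. The differential of $\delta$ is a nonzero multiple of
$\psi\mapsto\vv\cdot\psi(\x)$. On forms, this is the nonzero functional given by
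the symmetric product $\x^{d-1}\vv$.

It follows that $D$ is a hypersurface. For generic $f\in D$, all points of $R$
over $f$ are of the kind just described, and each gives a functional
$\x^{d-1}\vv$ that defines the tangent hyperplane of $D$. For $d\geq3$ this
functional determines the point $\x$. So there is only one such point. Near
$\nabla f$, the squarefree polynomial $\Delta_{n,d,\ell}$ is then a unit times
$\delta$. Its restriction to forms vanishes to order one along $D$, and it is
therefore irreducible.
\end{proof}

\begin{corollary}
Let $d\geq3$, and let $\mathcal U$ be an open ball of real forms that contains a
product of real linear forms. The numbers of real eigenpoints of the forms
$f\in\mathcal U$ with $\Delta_{n,d,1}(\nabla f)\neq0$ form an arithmetic
progression with difference $2$ and largest term $N(n,d)$.
\end{corollary}

\begin{proof}
These numbers have the parity of $N(n,d)$, and $N(n,d)$ occurs by
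Theorem~\ref{thm:main}. After a small perturbation of its endpoints, the segment
between two such forms meets $D$ only in finitely many points that are generic
in the sense of Theorem~\ref{thm:disc}. At each of these, the number of real
eigenpoints changes by at most two.
\end{proof}

\end{document}
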